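\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\n}{\mathfrak n}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\dhh}{\dot{\mathfrak h}}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\title{$U(\h)$-free modules of arbitrary rank for Kac-Moody algebras}
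\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be an indecomposable Kac-Moody algebra, not necessarily symmetrizable. At every level we find all ranks, finite or infinite, of the simple $\g$-modules that are free over $U(\h)$ modulo the center. For infinite-dimensional $\g$ we classify the simple modules of finite positive rank, assuming neither freeness nor finite generation over $U(\h)$.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B65, 17B67

\section{Introduction}

The best understood representations of a Kac-Moody algebra $\g$ are those on which the Cartan subalgebra $\h$ is diagonalizable. Simple weight modules with finite multiplicities were classified by Mathieu \cite{M} in finite type; for affine type see \cite{DG,HL}. A description of all simple modules is available only for $\mathfrak{sl}_2$ \cite{B}. In that case every simple non-weight module is torsion-free of finite rank over $U(\h)$. This suggests asking which ranks occur for other algebras.

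We write $\N$, $\Z_+$ and $\C^*$ for the positive integers, the nonnegative integers and the nonzero complex numbers. The ground field is $\C$, and all generalized Cartan matrices are indecomposable.

The center $\cc\subseteq\h$ of $\g$ acts on a simple module through some $\chi\in\cc^*$, which we call its \emph{level}. Freeness of a simple module should therefore be measured over the polynomial algebra
\[
P_\chi=U(\h)/(z-\chi(z)\mid z\in\cc),
\]
which equals $U(\h)$ when the Cartan matrix is invertible. The \emph{rank} of a module $M$ of level $\chi$ is the dimension of $\operatorname{Frac}(P_\chi)\otimes_{P_\chi}M$. The basic modules of rank one are the following; compare \cite{N1,N2}.

\begin{example}\label{ex}
Let $\partial_i=\partial/\partial x_i$ for $1\le i\le l$, and let $b\in\C\setminus\Z$. The operators
\[
\partial_i,\qquad x_i\partial_j-\delta_{ij}\tfrac{b}{l+1},\qquad x_i(x_1\partial_1+\dots+x_l\partial_l-b)
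\]
span a Lie algebra of type $A_l$, and the operators $x_ix_j$, $\partial_i\partial_j$, $x_i\partial_j+\frac12\delta_{ij}$ span one of type $C_l$. In both cases $\C[x_1,\dots,x_l]e^{x_1+\dots+x_l}$ is free of rank one over $U(\h)=\C[x_1\partial_1,\dots,x_l\partial_l]$.

The associative algebra generated by these operators has no nonzero finite-dimensional module. This is seen from central characters, since it acts faithfully on $\C[x_1,\dots,x_l]$, a sum of one or two simple modules with non-integral highest weights.
\end{example}

Nilsson \cite{N1,N2} classified the free modules of rank one in finite type and showed that free modules of finite rank occur there only in types $A$ and $C$. Mendon\c ca \cite{Me} extended the latter statement to finitely generated torsion-free modules. Modules of higher rank in these types were constructed in \cite{N2,PT,GN,GNZ}, and the simple torsion-free $\mathfrak{sl}_2$-modules of rank one are listed in \cite{GKM}. Cai, Tan and Zhao \cite{CTZ} proved that a Kac-Moody algebra has a $U(\h)$-free module of rank one exactly when it is of finite type $A_l$ or $C_l$. Rank one modules with the center left out of $\h$ were studied for the affine-Virasoro algebra in \cite{CH} and for toroidal algebras in \cite{TC}.

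Here we extend the theorem of \cite{CTZ} to all ranks and all levels. Call $(\g,\chi)$ \emph{small} if $\chi=0$ and $\g$ is of type $A_l$, $A_l^{(1)}$ $(l\ge1)$ or $C_l$, $C_l^{(1)}$ $(l\ge2)$. Let $\mathcal R(\g,\chi)$ be the set of ranks of the simple $\g$-modules of level $\chi$ that are free over $P_\chi$. We prove that
\begin{equation}\label{ranks}
\mathcal R(\g,\chi)=\begin{cases}
\N&\text{if }\g=\mathfrak{sl}_2,\\
\N\cup\{\infty\}&\text{if $(\g,\chi)$ is small and }\g\ne\mathfrak{sl}_2,\\
\{\infty\}&\text{otherwise.}
\end{cases}
\end{equation}
In particular every Kac-Moody algebra has simple free modules at every level. In the last case no module at all has finite positive rank. For the two small affine series we classify the simple modules of finite positive rank.

Section 2 contains the general lemmas. In Section 3 we show that finite positive rank forces the pair to be small (Theorem \ref{obstruction}). The affine classification is given in Section 4 (Theorems \ref{affine} and \ref{param}). In Section 5 we construct simple free modules and obtain \eqref{ranks} as Theorem \ref{main}.

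\section{Preliminaries}

We follow \cite{K}. Let $\g=\g(A)$ with $A$ of size $n\times n$. Denote the simple roots by $\alpha_1,\dots,\alpha_n$, the root lattice by $Q$, the Weyl group by $W$ and the simple reflections by $s_i$. Then $\cc=\bigcap_i\ker\alpha_i$. For real roots $\alpha$ choose $e_\alpha\in\g_\alpha$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Since $\ad e_\alpha$ is locally nilpotent, the powers of $e_\alpha$ form an Ore set, and
\[
\Gamma_\alpha(X)=\{v\in X\mid e_\alpha^kv=0\text{ for some }k\}
\]
is a submodule of any module $X$. So on a simple module $e_\alpha$ is either injective or locally nilpotent.

Let $P$ be either $U(\h)$ or one of the $P_\chi$, and let $E$ be its fraction field. We consider modules on which $U(\h)$ acts through $P$. For $\beta\in Q$ let $\sigma_\beta$ be the automorphism of $E$ with $\sigma_\beta(h)=h-\beta(h)$ for $h\in\h$. Then $up=\sigma_\beta(p)u$ for $u\in U(\g)_\beta$ and $p\in P$. Hence $M_E=E\otimes_PM$ is a $\g$-module under $u(p\otimes v)=\sigma_\beta(p)\otimes uv$.

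A $\g$-module is \emph{rational} if the action of $P$ extends to $E$ and the dimension over $E$ is finite. It is \emph{$E$-simple} if it has exactly two rational submodules. The $P$-torsion of a module is a submodule. Thus, if $M$ is simple of finite positive rank, then $M\subseteq M_E$ and $M_E$ is $E$-simple. The two modules have the same annihilator, because ideals of $U(\g)$ are $Q$-graded.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item If some real root vector is injective on a nonzero module $X$ of level $\chi$, then $P_\chi$ acts faithfully on $X$.
\item Every real root vector is bijective on every rational module $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z\subseteq\h^*$ be the zero set of $U(\h)\cap\Ann X$. It is nonempty. It is $W$-stable, since $\Ann X$ is stable under all $\exp(\ad e_{\pm\alpha_i})$. If $e_\alpha$ is injective and $p\in U(\h)$ kills $X$, then $\sigma_{-\alpha}(p)$ kills $X$, because $e_\alpha\sigma_{-\alpha}(p)=pe_\alpha$. So $Z+\alpha\subseteq Z$, whence $Z+\C\alpha=Z$. As $A$ is indecomposable, $W\alpha$ spans $\C Q=\cc^\perp$. Therefore $Z=\{\mu\mid\mu|_\cc=\chi\}$.

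(b) The submodule $\Gamma_\alpha(V)$ is rational, so a single power $e_\alpha^k$ kills it. The ideal of $U(\mathfrak{sl}_2)$ generated by $e_\alpha^k$ contains a nonzero polynomial in $\alpha^\vee$. This polynomial is nonzero in $E$, since $\alpha^\vee\notin\cc$. Thus $\Gamma_\alpha(V)=0$, and an injective semilinear operator on $V$ is bijective.
\end{proof}

\begin{lemma}\label{constants}
Consider a family of bijective semilinear operators on an $r$-dimensional $E$-space, and let $E_0$ be the fixed field of the associated automorphisms of $E$. The $E$-linear operators commuting with the family form an $E_0$-algebra of dimension at most $r^2$.
\end{lemma}

\begin{proof}
Take a shortest $E$-linear relation among some of these operators, with one coefficient equal to $1$. Conjugating by a member of the family and subtracting gives a shorter relation. So all coefficients lie in $E_0$. Hence independence over $E_0$ implies independence over $E$.
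\end{proof}

Put
\[
\beta_k=s_1\cdots s_{k-1}(\alpha_k)\in\alpha_k+\sum_{j<k}\Z_+\alpha_j,\qquad y_k=e_{-\beta_k}\qquad(1\le k\le n).
\]
The $\beta_k$ form a basis of $Q$. They are precisely the positive roots made negative by $s_n\cdots s_1$. If $\beta_i+\beta_j$ were a root, it would therefore be one of them, contrary to linear independence. Hence \emph{the $y_k$ commute}.

Choose $H_k\in\h$ with $\beta_j(H_k)=\delta_{jk}$, so that $P_\chi=\C[H_1,\dots,H_n]$. Let $\D_n$ be the algebra generated by commuting elements $H_k$ and commuting invertible elements $y_k$, with $[H_j,y_k]=-\delta_{jk}y_k$. This is the algebra of differential operators on $(\C^*)^n$. It is simple with center $\C$.

Localization at commuting root vectors is due to Mathieu \cite{M}. In finite type, tensor decompositions like the next one are known in connection with $W$-algebras; see \cite{L}.

\begin{lemma}\label{tensor}
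Let $X\neq0$ be a module on which all $y_k$ are bijective. Let $B(X)$ be the algebra of operators generated by $\g$ and the $y_k^{-1}$, and let $C(X)$ be the centralizer of $\D_n$ in it. Then $B(X)=\D_n\otimes C(X)$. Moreover $C(X)\cong\Mat_m(\C)$ in the following cases:
\begin{enumerate}[(a)]
\item $P=P_\chi$ and $X$ is an $E$-simple rational module; here $m\le\dim_EX$;
\item $X$ is a simple weight module with a weight space of dimension $m\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposing under $\ad\h$ gives $B(X)=\bigoplus_{a\in\Z^n}B_0y^a$, where $B_0$ is the centralizer of $\h$. Conjugation $\tau_k$ by $y_k$ is locally unipotent, since $(\tau_k-1)^jb=(\ad y_k)^j(b)y_k^{-j}$. So the $\log\tau_k$ are commuting locally nilpotent derivations of $B_0$. The $H_j$ are central in $B_0$, and $(\log\tau_k)(H_j)=\delta_{jk}$. Taylor's formula now gives $B_0=\C[H_1,\dots,H_n]\otimes C(X)$.

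In case (a), $\dim_\C C(X)\le(\dim_EX)^2$ by Lemma \ref{constants}. For a nonzero ideal $I$ of $C(X)$, the space $IX$ is a nonzero rational submodule, so $IX=X$. Thus $C(X)$ has no nonzero nilpotent ideal and no nontrivial central idempotent, and it is a matrix algebra. In case (b), $X=\bigoplus_ay^aX_\mu$ for any weight $\mu$, and $C(X)$ acts faithfully and irreducibly on $X_\mu$.
\end{proof}

Note that $B(X)$ is an Ore localization of $U(\g)/\Ann X$, so it depends only on $\Ann X$.

\section{Modules of finite rank}

The aim of this section is the following theorem.

\begin{theorem}\label{obstruction}
If some $\g$-module of level $\chi$ has finite positive rank, then $(\g,\chi)$ is small. If some $\g$-module has finite positive rank over $U(\h)$, then $\g$ is of finite type $A_l$ or $C_l$.
\end{theorem}

Under either hypothesis there is a rational module $V$ of dimension $r>0$ for the corresponding $P$. The next lemma is a matrix version of the Heisenberg computation in \cite[Section 3]{CTZ}.

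\begin{lemma}\label{heis}
Let $u\in\g_\alpha$ and $v\in\g_\beta$. Suppose that $z=[u,v]$ commutes with $u$ and $v$ and is bijective on $V$. Let $G$ be a set of roots $\gamma$ such that some element of $\g_\gamma$ commutes with $u$ and $v$ and is bijective on $V$. Then $\alpha\notin\mathbb QG$.
\end{lemma}

\begin{proof}
The operators $u(vz^{-1})$ and $(vz^{-1})u$ are $E$-linear, and their difference is $1$. Let $p\in E$ be the trace of the second. Since $u$ is $\sigma_\alpha$-semilinear and $vz^{-1}$ is $\sigma_{-\alpha}$-semilinear, the trace of the first is $\sigma_\alpha(p)$. Hence $\sigma_{k\alpha}(p)=p+kr$ for all $k\in\N$. On the other hand, conjugation by the given element of $\g_\gamma$ shows that $\sigma_\gamma(p)=p$ for $\gamma\in G$. So no $k\alpha$ lies in $\Z G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
We exclude the other possibilities in three cases.

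{\bf Case 1:} $\g$ is of indefinite type.

By Lemmas \ref{constants} and \ref{tensor}, $B(V)$ embeds in $\D_n\otimes C'$, where $C'$ is finite-dimensional over a field of finite transcendence degree. So $B(V)$ has finite Gelfand-Kirillov dimension. The kernel of $\g\to B(V)$ contains no real root vector, hence lies in $\cc$ by \cite[Proposition 1.7]{K}. It follows that the principal grading of $\g$ has polynomial growth. By a theorem of Kac \cite{K68}, which does not assume symmetrizability, this happens only in finite and affine type; see also \cite{HS}.

{\bf Case 2:} $\g$ is of finite or affine type other than $A_l$, $C_l$, $A_l^{(1)}$, $C_l^{(1)}$.

Either $\g$ is twisted, or its diagram has a subdiagram $G_2$, $B_3$ or $D_4$. We recall the real roots of the twisted algebras from \cite[Proposition 6.3]{K}. For $A_{2l}^{(2)}$ they can be written as
\[
\pm\varepsilon_i+\Z\delta,\qquad\pm\varepsilon_i\pm\varepsilon_j+\Z\delta\ \ (i\ne j),\qquad\pm2\varepsilon_i+(2\Z+1)\delta.
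\]
For the other algebras twisted by an automorphism of order $q$, they are $\gamma+\Z\delta$ with $\gamma$ short and $\gamma+q\Z\delta$ with $\gamma$ long, where $\gamma$ runs over a finite root system $\dot\Delta$ with two lengths. Choose real roots as follows.
\[
\begin{array}{l|l|l}
&\alpha,\ \beta&G\\ \hline
G_2&\text{short, with $\alpha+\beta$ long}&\alpha+\beta,\ 2\alpha-\beta\\
B_3&\varepsilon_1,\ \varepsilon_2&\varepsilon_1\pm\varepsilon_3\\
D_4&\varepsilon_1-\varepsilon_3,\ \varepsilon_2+\varepsilon_3&\varepsilon_1\pm\varepsilon_4,\ \varepsilon_1+\varepsilon_3\\
A_{2l}^{(2)}&\varepsilon_1,\ \varepsilon_1+\delta&2\varepsilon_1\pm\delta\\
\text{other twisted}&\text{short in $\dot\Delta$, with $\alpha+\beta$ long}&\alpha\pm\delta
\end{array}
\]
In each row $\alpha+\beta$ is a real root with $(\alpha+\beta)(\alpha^\vee)>0$. None of $2\alpha+\beta$, $\alpha+2\beta$, $\gamma+\alpha$, $\gamma+\beta$ $(\gamma\in G)$ is a root or zero. By $\mathfrak{sl}_2$-theory, $[e_\alpha,e_\beta]$ is a nonzero multiple of $e_{\alpha+\beta}$. By Lemma \ref{basic}(b), Lemma \ref{heis} applies to $e_\alpha$ and $e_\beta$. But $\alpha\in\mathbb QG$ in every row, a contradiction.

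{\bf Case 3:} $\g$ is untwisted affine and its canonical central element $K$ is nonzero in $P$.

In the loop realization, take $h$ in the finite Cartan subalgebra with $(h,h)=1$, and put $h_j=h\otimes t^j$. The generalized kernel of $h_2$ on $V$ is stable under $h_{-2}$ and is killed by some $h_2^k$. The relation $[h_2^k,h_{-2}]=2kKh_2^{k-1}$ lowers $k$ to $0$. So $h_2$ is bijective. This contradicts Lemma \ref{heis} with $u=h_1$, $v=h_{-1}$ and $G=\{2\delta\}$.
\end{proof}

\section{Modules for affine Kac-Moody algebras}

We now treat the infinite-dimensional algebras left by Theorem \ref{obstruction}. Let $\dg$ be of type $A_l$ or $C_l$, with Cartan subalgebra $\dhh$ and root system $\dot\Delta$. Put
\[
L=\dg\otimes\C[t^{\pm1}],\qquad\g=L\oplus\C K\oplus\C d.
\]
All modules in this section have level $0$, and $P=P_0=U(\dhh)[d]$. Here $n=l+1$, and we number the simple roots so that $y_1\in\dg$.

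Let $\D$ be the algebra generated by $t^{\pm1}$ and $d$ with $[d,t]=t$. It is central simple, so every ideal of $U(\dg)\otimes\D$ has the form $J\otimes\D$. For a $\dg$-module $X$, let $X(a)$ be the $L$-module obtained by evaluation at $a\in\C^*$. Let $\mathcal F$ be the set of isomorphism classes of $L$-modules
\[
F=F_1(a_1)\otimes\dots\otimes F_k(a_k),\qquad k\in\Z_+,
\]
where the $F_i$ are nontrivial, simple and finite-dimensional, and the $a_i\in\C^*\setminus\{1\}$ are distinct. Writing $\rho_F$ for the action on $F$, define
\[
\Phi_F:U(\g)\longrightarrow B_F:=U(\dg)\otimes\D\otimes\End F
\]
by $x\otimes t^j\mapsto t^j\bigl(x+\rho_F(x\otimes t^j)\bigr)$, $d\mapsto d$ and $K\mapsto0$. For a $U(\dg)\otimes\D$-module $N$, let $M(N,F)$ be the pullback of $N\otimes F$ along $\Phi_F$. These are non-weight versions of the loop modules of \cite{CP}.

\begin{theorem}\label{affine}
The simple $\g$-modules of finite positive rank are exactly the $M(N,F)$, where $F\in\mathcal F$ and $N$ is a simple $U(\dg)\otimes\D$-module of finite positive rank over $P$. Moreover:
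\begin{enumerate}[(1)]
\item $M(N,F)\cong M(N',F')$ if and only if $N\cong N'$ and $F\cong F'$;
\item $\rank M(N,F)=\rank N\cdot\dim F$;
\item $M(N,F)$ is free, respectively finitely generated, over $P$ if and only if $N$ is.
\end{enumerate}
\end{theorem}

The main point is to produce the operator $t$ on a given simple module. We start with two lemmas.

\begin{lemma}\label{ideal}
Let $x$ be a root vector of $\dg$. The image of $\Phi_F$ contains an ideal $I$ of $B_F$ which contains a power of $\Phi_F(x\otimes1)$. Pullback is a bijection from the simple $B_F$-modules on which $x$ is injective to the simple $U(\g)/\ker\Phi_F$-modules on which $x\otimes1$ is injective.
\end{lemma}

\begin{proof}
Put $x_0=x$ and $a_0=1$, and for $i\ge1$ let $x_i$ be the action of $x$ on the factor $F_i$. Choose $q\in\N$ so that all monomials of degree $q$ in $x_1,\dots,x_k$ vanish. Map Laurent polynomials $p(z_1,\dots,z_q)$ linearly into $U(L)$ by $z_1^{j_1}\cdots z_q^{j_q}\mapsto\prod_s(x\otimes t^{j_s})$. The image of $p$ in $B_F$ is
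\[
\sum_{0\le i_1,\dots,i_q\le k}p(ta_{i_1},\dots,ta_{i_q})\,x_{i_1}\cdots x_{i_q}.
\]
Only tuples with some $i_s=0$ contribute. Unless all $i_s$ vanish, such a point $(a_{i_1},\dots,a_{i_q})$ is not proportional to $(1,\dots,1)$. So there is a Laurent polynomial $p_0$, homogeneous of degree $0$, which equals $1$ at $(1,\dots,1)$ and vanishes at the other contributing points. Taking $p=z_1^jp_0$ gives $x^qt^j\in\Phi_F(U(L))$ for every $j\in\Z$.

Let $R=\Phi_F(U(\g))$. Evaluation at $a_0,\dots,a_k$ maps $L$ onto $\dg^{\oplus(k+1)}$, so $B_F=\sum_jRt^j=\sum_jt^jR$. Therefore
\[
I:=B_Fx^qB_F=\sum_jRx^qt^jR\subseteq R.
\]
The element $\Phi_F(x\otimes1)$ differs from $x$ by a nilpotent element commuting with $x$. So a power of it lies in $I$, and it is injective on a $B_F$-module exactly when $x$ is.

In a simple module $M$ over $R$ or $B_F$ with $IM\ne0$, we have $Iv=M$ for all $v\ne0$. Hence such a $B_F$-module is simple over $R$. Conversely, such an $R$-module extends uniquely to $B_F$ by $b(iv)=(bi)v$ for $i\in I$. This is well defined, because $iv=0$ gives $I(bi)v=0$ and so $(bi)v=0$.
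\end{proof}

\begin{lemma}\label{nil}
Let $V$ be rational of dimension $r$, let $\alpha\in\dot\Delta$, and put $\xi_j=e_\alpha\otimes t^j$. Any product of $r$ elements of the form $\xi_i\xi_j-\xi_0\xi_{i+j}$ kills $V$.
\end{lemma}

\begin{proof}
Let $E_0$ be the fixed field of $\sigma_\alpha$ and $\sigma_\delta$. Let $S$ be the commutative $E_0$-algebra of operators on $V$ generated by the $\xi_j^{\pm1}$. Then $S$ is the Laurent polynomial ring $S_0[\xi_0^{\pm1},\xi_1^{\pm1}]$ over its weight zero part $S_0$. By Lemma \ref{constants}, $S_0$ is finite-dimensional over $E_0$. The maps $D_j=\frac12\ad(\alpha^\vee\otimes t^j)$ are $E_0$-linear derivations of $S$, with $D_j\xi_i=\xi_{i+j}$.

Let $\mathfrak m$ be a maximal ideal of $S_0$. Then $\mathfrak mS$ is a minimal prime, so it is stable under derivations, the characteristic being zero. In the domain $S/\mathfrak mS$ the $D_j$ kill $S_0/\mathfrak m$, which is a finite extension of $E_0$. In particular they kill $\xi_{i+1}\xi_{i-1}\xi_i^{-2}$.

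Put $\rho_i=\xi_{i+1}/\xi_i$ in this domain. Taking logarithmic derivatives with $D_1$ and $D_2$, we see that the sequences $\rho_i$ and $\rho_i\rho_{i+1}$ have zero second differences. The first fact gives $\rho_i=\rho_0+ic$, and the second gives $2c^2=0$. So $\xi_i=\xi_0\rho_0^i$ modulo $\mathfrak mS$.

As $\mathfrak m$ was arbitrary, $\xi_i\xi_j-\xi_0\xi_{i+j}\in\mathfrak rS$, where $\mathfrak r$ is the nilradical of $S_0$. Since $\mathfrak r$ consists of commuting nilpotent $E$-linear operators, $\mathfrak r^r=0$.
\end{proof}

A weight module is \emph{bounded} if its weight multiplicities have a finite upper bound. We use the theorem of Britten, Lau and Lemire \cite{BLL}: a simple $L$-module which is bounded with respect to $\dhh$ is a tensor product of evaluation modules at distinct points, whose factors are simple bounded $\dg$-modules, at most one of them infinite-dimensional.

Let $\mathcal J$ be the set of annihilators of the infinite-dimensional simple bounded $\dg$-modules. These modules are classified in \cite{M}.

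\begin{proposition}\label{ann}
If $V$ is an $E$-simple rational module, then $\Ann V=\Phi_F^{-1}(JB_F)$ for some $J\in\mathcal J$ and $F\in\mathcal F$.
\end{proposition}

\begin{proof}
Put $R=U(\g)/\Ann V$. By Lemma \ref{tensor}, $R\subseteq B(V)=\D_n\otimes\Mat_m(\C)$. We shall find a faithful $R$-module which is a loop module. The twisting in Step 2 is Mathieu's technique \cite{M}; it is applied to affine weight modules in a similar way in \cite{DG,HL}.

{\bf Step 1:} \emph{A nonzero $R$-module on which some real root vector is injective is faithful.}

By Lemma \ref{basic}(a) it suffices to show that $I\cap P\ne0$ for every nonzero ideal $I$ of $R$. Since $B(V)$ is a simple Ore localization of $R$, the ideal $I$ contains a monomial in the $y_k$. Multiplying by the same monomial in the $e_{\beta_k}$, we get $u\in I\cap\Mat_m(P)$ which is bijective on $V$. Then $\det u\ne0$, and $\det u\in uP[u]\subseteq I$ by the Cayley-Hamilton theorem.

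{\bf Step 2:} \emph{Choice of a weight module.}

For a module $X$ let $T(X)$ be the set of $\gamma\in\dot\Delta$ with $e_\gamma$ injective on $X$. Let $\mathcal S$ be the class of simple weight $R$-modules $X$ with multiplicities at most $m$ and $T(X)\ne\varnothing$. Let $X\neq0$ be any weight $R$-module with multiplicities at most $m$, and let $\alpha\in\dot\Delta$. We claim:
\begin{enumerate}[(i)]
\item $e_\alpha$ is locally nilpotent on $X$ if and only if $(\mu+\Z_+\alpha)\cap\Supp X$ is finite for all $\mu\in\h^*$;
\item if $e_{-\alpha}$ is bijective on $X$, there are $X'\in\mathcal S$ and $z\in\C$ with $\alpha\notin T(X')$ and $\Supp X'\subseteq\Supp X+z\alpha$.
\end{enumerate}

Write $f=e_{-\alpha}$ and $\Omega=(\alpha^\vee+1)^2+4fe_\alpha$. In (i), finiteness clearly implies local nilpotence. Suppose that $e_\alpha$ is locally nilpotent and the intersection is infinite. Then for infinitely many $k$ there is a nonzero $v_k\in X_{\mu+k\alpha}$ killed by $e_\alpha$. For large $k$ the vectors $f^kv_k\in X_\mu$ are nonzero and have distinct $\Omega$-eigenvalues, which is impossible.

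For (ii), twist $X$ by the automorphism
\[
\Theta_z(u)=\sum_{i\ge0}\binom zi(\ad f)^i(u)f^{-i}
\]
of $R[f^{-1}]$. It fixes $f$ and $\Omega$, and sends $h\in\h$ to $h+z\alpha(h)$. Take an $\Omega$-eigenvector in some $X_\mu$, and choose $z$ so that its eigenvalue is $(\mu(\alpha^\vee)+2z+1)^2$. In the twisted module $X^z$ this vector is killed by $e_\alpha$, so $\Gamma=\Gamma_\alpha(X^z)\ne0$.

Since $f$ is injective on $\Gamma$, we may move any weight of $\Gamma$ arbitrarily far in the direction $-\alpha$. By (i) we reach a weight $\nu$ with $s_\alpha\nu\notin\Supp\Gamma$. Let $X'$ be a simple subquotient of $\Gamma$ having the weight $\nu$. Its support is not $s_\alpha$-stable, and $e_\alpha$ is locally nilpotent on it. So $f$ is injective on $X'$, which proves (ii).

The algebra $B(V)$ has a weight module with multiplicities $m$, and $y_1$ is bijective on it. By (ii), $\mathcal S$ is nonempty. Fix $X\in\mathcal S$ with $T(X)$ as small as possible. If $\pm\alpha\in T(X)$, then $e_{-\alpha}$ is bijective, and (i) and (ii) give $X'\in\mathcal S$ with $T(X')\subseteq T(X)\setminus\{\alpha\}$. Hence $T(X)$ contains no opposite roots.

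Suppose that $\sum_{\gamma\in T(X)}n_\gamma\gamma=0$ with $n_\gamma\in\Z_+$ and some $n_\alpha>0$. Then $\Supp X-n_\alpha\alpha\subseteq\Supp X$, so $-\alpha\in T(X)$ by (i), a contradiction. Thus $T(X)$ lies in an open half-space, and some positive system $\dot\Delta_+$ is disjoint from $T(X)$.

{\bf Step 3:} \emph{$X$ has a nonzero weight vector $v$ killed by $\n=\bigoplus_{\alpha\in\dot\Delta_+}e_\alpha\otimes\C[t^{\pm1}]$.}

Let $\alpha\in\dot\Delta_+$ and $r=\dim_EV$. By Lemma \ref{nil}, any product of $2r$ elements $e_\alpha\otimes t^j$ is divisible by $e_\alpha$ in the commutative subalgebra of $R$ generated by all the $e_\alpha\otimes t^j$. Since $e_\alpha$ is locally nilpotent on $X$, each vector is killed by all sufficiently long products of this kind. So every nonzero subspace stable under $e_\alpha\otimes\C[t^{\pm1}]$ contains a nonzero vector killed by it.

Order $\dot\Delta_+$ by decreasing height. Each initial segment gives an ideal of $\n$, whose common kernel in $X$ is $\n$-stable. By induction these kernels are nonzero. They are $\h$-stable, so $v$ exists.

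{\bf Step 4:} \emph{$X$ is a loop module.}

Let $\lambda$ be the $\dhh$-weight of $v$, and let $\mathfrak a=\dhh\otimes\C[t^{\pm1}]$. By the PBW theorem and the simplicity of $X$, the $\lambda$-weight space of $X$ is $U(\mathfrak a)v$, and it is a simple graded $U(\mathfrak a)$-module. So $U(\mathfrak a)/\Ann_{U(\mathfrak a)}v\cong\C[t^{\pm p}]$ as graded algebras, for some $p\in\Z_+$. Setting $t=1$ gives $\psi\in\mathfrak a^*$.

Let $Z$ be the simple $L$-module generated by a vector $w$ on which $\n$ acts by $0$ and $\mathfrak a$ acts by $\psi$. Form the loop module $Z\otimes t^b\C[t^{\pm1}]$, where $dv=bv$, and let $X'$ be the submodule generated by $w\otimes t^b$. Its $\lambda$-weight space is isomorphic to that of $X$. Every nonzero submodule of $X'$ contains a nonzero weight vector killed by $\n$, and such a vector has $\dhh$-weight $\lambda$ because $Z$ is simple. Thus $X'$ is simple. Both $X$ and $X'$ are the unique simple quotient of the module induced from their $\lambda$-weight space, so $X\cong X'$. As $T(X)\ne\varnothing$, the module $Z$ is infinite-dimensional.

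Suppose that $p=0$. Then $\psi$ vanishes in nonzero degrees, so $c=\lambda(\alpha^\vee)\ne0$ for some $\alpha\in\dot\Delta_+$. With $\xi_j=e_\alpha\otimes t^j$ and $\eta_j=e_{-\alpha}\otimes t^j$, we compute
\[
\xi_{-j}\xi_j\eta_k\eta_{-k}v=c(c\delta_{jk}-2)v\qquad(j,k\in\N).
\]
This matrix has infinite rank, while all $\eta_k\eta_{-k}v$ lie in one weight space of $X$. Hence $p>0$.

Now $t^{\pm p}X'=X'$, and setting $t=1$ maps $X'$ onto $Z$. So the multiplicities of $Z$ are at most $pm$. By \cite{BLL}, $Z\cong X_0(a_0)\otimes F_1(a_1)\otimes\dots\otimes F_k(a_k)$, with $J=\Ann X_0\in\mathcal J$ and the $F_i$ finite-dimensional. Dividing all $a_i$ by $a_0$ does not change the isomorphism class of the loop module. So this loop module is $M(X_0\otimes t^b\C[t^{\pm1}],F)$ for some $F\in\mathcal F$. Some root vector is injective on $X_0$, so the loop module is simple by Lemma \ref{ideal} and equals $X'$. Its annihilator is $\Phi_F^{-1}(JB_F)$, and Step 1 completes the proof.
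\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
A weight basis of $F$ decomposes the $P$-module $M(N,F)$ into $\dim F$ copies of $N$, each twisted by a translation of $P$. This gives (2). It also gives (3), since finitely generated projective $P$-modules are free by the Quillen-Suslin theorem.

If $N$ is simple of finite positive rank, then $N$ and $M(N,F)$ are torsion-free. So $M(N,F)$ is simple by Lemmas \ref{basic}(b) and \ref{ideal}. Conversely, let $M$ be a simple $\g$-module of finite positive rank. By Proposition \ref{ann}, some $\ker\Phi_F$ kills $M$. By the same two lemmas, $M$ comes from a simple $B_F$-module, and every such module has the form $N\otimes F$ with $N$ simple.

For (1), identify $M(N,F)$ with $M(N',F')$, and let $t$ and $t'$ be the two resulting operators. Then $t^{-1}t'$ commutes with $\g$, so $t'=ct$ with $c\in\C^*$ by Schur's lemma. Write $\Ann N=J\otimes\D$ and $\Ann N'=J'\otimes\D$. The algebra of operators generated by $L$ and $t^{\pm1}$ is
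\[
(U(\dg)/J)\otimes\End F\otimes\C[t^{\pm1}]=(U(\dg)/J')\otimes\End F'\otimes\C[t'^{\pm1}].
\]
Reducing modulo $t-1$, we see that two homomorphisms of $U(L)$ have the same kernel. The first is evaluation at the points $1,a_i$ modulo the ideals $J,\Ann F_i$. The second is evaluation at $c,ca_i'$ modulo $J',\Ann F_i'$.

The algebra $L$ maps onto the sum of copies of $\dg$ indexed by all these points. Hence the kernel determines the ideal attached to each point. Only $J$ and $J'$ have infinite codimension, so $c=1$ and $F\cong F'$. Lemma \ref{ideal} then gives $N\cong N'$.
\end{proof}

We next give parameters in the spirit of Block's classification \cite{B}. Let $\mathcal E=E\otimes_P\D_n$ be the algebra of difference operators with rational coefficients in $n$ variables. Let $\mathcal Y$ be the set of isomorphism classes of simple $\mathcal E$-modules of finite dimension over $E$.

By twisted localization \cite[Sections 4 and 5]{M}, every $J\in\mathcal J$ is the annihilator of a simple bounded module $X_J$ on which all root vectors are bijective. Let $\deg J$ be its weight multiplicity. For $F\in\mathcal F$, the weight module $X=M(X_J\otimes\C[t^{\pm1}],F)$ is simple by Lemma \ref{ideal}. Its multiplicities equal $m=\deg J\cdot\dim F$, and all real root vectors are bijective on it. Lemma \ref{tensor} gives a homomorphism $U(\g)\to B(X)=\D_n\otimes\Mat_m(\C)$. In this way $V(J,F,Y)=Y\otimes\C^m$ is a rational module for every $Y\in\mathcal Y$.

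\begin{theorem}\label{param}
The module $V(J,F,Y)$ has a unique simple $\g$-submodule, and its rank is $\deg J\cdot\dim F\cdot\dim_EY$. This gives a bijection from $\mathcal J\times\mathcal F\times\mathcal Y$ to the isomorphism classes of simple $\g$-modules of finite positive rank.
\end{theorem}

\begin{proof}
Let $V=V(J,F,Y)$. A rational submodule is stable under the $y_k^{-1}$, so $V$ is $E$-simple. Hence every nonzero submodule spans $V$ over $E$, and there is at most one simple submodule. The algebra $B_F/JB_F$ acts faithfully on $X$, and it lies in $B(X)$ by Lemma \ref{ideal} with $x=y_1$.

For existence we use two known results. First, an $\mathcal E$-module of finite dimension over $E$ is spanned by a holonomic $\D_n$-submodule \cite[Section 1.2]{LS}. Second, Gabber's inequality states that
\[
\GK\bigl(U(\mathfrak k)/\Ann N\bigr)\le2\GK N
\]
for a finitely generated module $N$ over an algebraic Lie algebra $\mathfrak k$ \cite[Chapter 9]{KL}. It applies to $U(\dg)\otimes\D$, with $\mathfrak k=\dg\oplus\operatorname{span}(d,t,t^{-1})$.

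Write the $B_F$-module $V$ as $\widetilde N\otimes F$. By the first result, $\widetilde N$ has a nonzero finitely generated submodule $N_0$ with $\GK N_0\le l+1$. Choose $N_0$ of least dimension, and then of least multiplicity. For any nonzero submodule $N_1\subseteq N_0$ we then have $\GK(N_0/N_1)\le l$. So $\Ann(N_0/N_1)=J_1\otimes\D$ with $J_1\supseteq J$ and $\GK(U(\dg)/J_1)\le2l-2$.

The associated variety of $J_1$ is a union of nilpotent orbits, and nonzero orbits have dimension at least $2l$. Hence $J_1$ has finite codimension. At most one finite-dimensional simple module has the central character of $J$. By complete reducibility, $y_1^q\in J_1$ for some $q$ independent of $N_1$. Thus the submodule $N$ generated by $y_1^qN_0\neq0$ lies in every $N_1$, and is simple. By Lemma \ref{ideal}, $M=M(N,F)$ is a simple $\g$-submodule of $V$.

Since $B(X)$ is simple, $B_F/JB_F$ is faithful on $V=M_E$. It is then faithful on $M$, because its ideals are $Q$-graded. So $\Ann N=J\otimes\D$, and $M$ determines $J$ and $F$ by Theorem \ref{affine}(1). Then $M_E$ determines $Y$.

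Finally, let $M$ be any simple module of finite positive rank. By Proposition \ref{ann}, $\Ann M_E=\Ann X$ for some pair $(J,F)$. Hence $M_E$ is a simple module over $\mathcal E\otimes\Mat_m(\C)$, that is, $M_E\cong V(J,F,Y)$ for some $Y\in\mathcal Y$.
\end{proof}

By Theorem \ref{affine}(3), freeness depends only on $N$. We do not give a criterion for it in terms of $Y$.

\section{Modules for general Kac-Moody algebras}

We return to arbitrary $\g$ and prove the main theorem.

\begin{theorem}\label{main}
Let $\g$ be a Kac-Moody algebra and $\chi\in\cc^*$.
\begin{enumerate}[(1)]
\item For each $r\in\N$, there is a simple $\g$-module of level $\chi$ which is $P_\chi$-free of rank $r$ if and only if $(\g,\chi)$ is small.
\item There is a simple $\g$-module of level $\chi$ which is $P_\chi$-free of infinite rank if and only if $\g\ne\mathfrak{sl}_2$.
\end{enumerate}
\end{theorem}

Since the $y_k$ commute, $\varphi=\exp\bigl(\ad(y_1+\dots+y_n)\bigr)$ is an automorphism of $\g$. It fixes $\cc$ pointwise, and
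\[
\varphi(H_k)=H_k+y_k.
\]
Let $X^\varphi$ denote $X$ with $u\in\g$ acting as $\varphi(u)$. For tensor modules over $\mathfrak{sl}_{l+1}$, exponential twists were used to produce free modules in \cite{GN}.

\begin{proposition}\label{twist}
Let $X$ be a highest weight module of highest weight $\lambda$, with $\lambda|_\cc=\chi$ and $\lambda(\beta_k^\vee)\notin\Z$ for all $k$. Then $X^\varphi$ is free over $P_\chi$ of rank $\dim\bigl(X/\sum_ky_kX\bigr)$.
\end{proposition}

\begin{proof}
Grade $X$ by depth, so that $X_\mu$ has degree $\operatorname{ht}(\lambda-\mu)\in\Z_+$. We show by induction on $k$ that $X$ is a graded free $\C[y_1,\dots,y_k]$-module. The case $k=0$ is trivial. Assume the statement for some $k<n$.

Define $\g$-modules $X_0=X$ and $X_j=\operatorname{coker}(X_{j-1}\to X_{j-1}[y_j^{-1}])$. As a $\C[y_1,\dots,y_n]$-module,
\[
X_k=\Bigl(\bigotimes_{j\le k}\C[y_j^{\pm1}]/\C[y_j]\Bigr)\otimes_{\C[y_1,\dots,y_k]}X.
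\]
By freeness, the map $v\mapsto(y_1\cdots y_k)^{-1}\otimes v$ embeds $X/\sum_{j\le k}y_jX$ in $X_k$.

The roots $\beta_1,\dots,\beta_k$ do not involve $\alpha_{k+1}$. So every weight $\mu$ of $X_k$ lies in $\lambda+Q$, and the coefficient of $\alpha_{k+1}$ in $\mu-\lambda$ is at most $0$. Its coefficient in $\beta_{k+1}$ is $1$, so $e_{\beta_{k+1}}$ is locally nilpotent on $X_k$. A nonzero weight vector killed by $y_{k+1}$ would thus generate a finite-dimensional $\mathfrak{sl}_2$-module. This is impossible, as $\mu(\beta_{k+1}^\vee)\notin\Z$.

Hence $y_{k+1}$ is injective on $X_k$, and so on $X/\sum_{j\le k}y_jX$. Thus $y_1,\dots,y_{k+1}$ is a regular sequence of elements of positive degree on $X$. This completes the induction.

Let $\{v_i\}$ be a homogeneous $\C[y_1,\dots,y_n]$-basis of $X$. For $a\in\Z_+^n$,
\[
(H_1+y_1)^{a_1}\cdots(H_n+y_n)^{a_n}v_i=y^av_i+\text{terms of smaller depth}.
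\]
These vectors therefore form a basis of $X$ over $\C$. So $\{v_i\}$ is a $P_\chi$-basis of $X^\varphi$.
\end{proof}

\begin{proposition}\label{finite}
If $(\g,\chi)$ is small, then $\N\subseteq\mathcal R(\g,\chi)$.
\end{proposition}

\begin{proof}
Write $\dg=\g$ in finite type. Let $M_1$ be the rank one $\dg$-module of Example \ref{ex}. In affine type replace it by $M(M_1\otimes\D/\D(t-1),\C)$, which also has rank one. Lemma \ref{tensor}(a), applied to $(M_1)_E$, gives a homomorphism $\pi:U(\g)\to\D_n$ which fixes the $H_k$ and the $y_k$. By Example \ref{ex}, $\pi(U(\dg))$ has no nonzero finite-dimensional module.

Consider the $\D_1$-modules
\[
Y_1=\D_1/\D_1(y-1),\qquad Y_r=\D_1/\D_1(H-y^{r-1}-y^{-1})\quad(r\ge2).
\]
Division with remainder shows that $Y_r$ is $\C[H]$-free with basis $1,y,\dots,y^{r-1}$. The module $Y_1$ is $\C[H]$ with $y$ acting as a shift, so it is simple. For $r\ge2$ we have $Y_r\cong\C[y^{\pm1}]$, and a submodule is an ideal stable under $y\,d/dy$. So $Y_r$ is simple as well. Hence $Y=Y_r\otimes Y_1^{\otimes(n-1)}$ is a simple $\D_n$-module, free of rank $r$ over $P_\chi$.

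Regard $Y$ as a $\g$-module through $\pi$, and let $Y'$ be a nonzero submodule. By Lemma \ref{basic}(b), $Y'_E\cap Y$ is a nonzero $\D_n$-submodule, so it equals $Y$. Thus $Y/Y'$ is a finitely generated torsion $P_\chi$-module.

Suppose that $Y/Y'$ is nonzero, and let $X$ be a simple quotient of it. By Lemma \ref{basic}(a), all real root vectors are locally nilpotent on $X$. They are nilpotent, since $X$ is finitely generated over $P_\chi$. Each coroot then satisfies a polynomial equation on $X$. By the PBW theorem the image of $U(\dg)$ in $\End X$ is finite-dimensional, a contradiction. Hence $Y'=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{obstruction} and Proposition \ref{finite}.

For (2), note that each real coroot is nonconstant on the affine space $\{\lambda\mid\lambda|_\cc=\chi\}$. So this space contains a $\lambda$ which is non-integral on all real coroots. Let $X$ be the simple module of highest weight $\lambda$. By Proposition \ref{twist}, $X^\varphi$ is simple and free over $P_\chi$. If $(\g,\chi)$ is not small, its rank is infinite by Theorem \ref{obstruction}.

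Let $(\g,\chi)$ be small and $\g\ne\mathfrak{sl}_2$. Then $2(\lambda+\rho,\beta)\ne j(\beta,\beta)$ for all positive roots $\beta$ and all $j\in\N$. For real roots this holds by the choice of $\lambda$, and for imaginary roots because level $0$ is not critical. By the Kac-Kazhdan criterion \cite{KK}, the Verma module of highest weight $\lambda$ is therefore simple and equals $X$. There are more than $n$ positive roots, so $X/\sum_ky_kX$ is infinite-dimensional by the PBW theorem.

The exception $\g=\mathfrak{sl}_2$ is known from \cite{B}; we recall the reason. Let $M$ be simple and torsion-free. The Casimir element is a scalar, so $ef$ and $fe$ act as nonzero elements of $P$. Hence $M_E$ is a simple module over the skew Laurent ring $E[e^{\pm1}]$. It is a proper quotient of this ring, so it has finite dimension over $E$.
\end{proof}

\begin{corollary}
Let $\g$ be infinite-dimensional, and let $M$ be a simple $\g$-module which is finitely generated over $U(\h)$. Then either every real root vector is nilpotent on $M$, or $\g$ is of type $A_l^{(1)}$ or $C_l^{(1)}$ and $M\cong M(N,F)$ as in Theorem \ref{affine}, with $N$ finitely generated over $P_0$.
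\end{corollary}

\begin{proof}
By finite generation, a locally nilpotent root vector is nilpotent. If some real root vector is injective, then $M$ is faithful over $P_\chi$ by Lemma \ref{basic}(a), so it has finite positive rank. Now apply Theorems \ref{obstruction} and \ref{affine}.
\end{proof}

\end{document}
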